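\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dense}{dense}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}

\title[Singular integrals along codimension one subspaces]{A short proof of the $L^p$-estimates for singular integrals along codimension one subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

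\begin{abstract}
Fl\'orez-Amatriain proved $L^p$-bounds for H\"ormander--Mihlin multipliers acting along a non-degenerate field of hyperplanes in $\R^n$ that depends measurably on the first $n-1$ variables. The range is $p>3/2$ for functions with frequencies in a vertical cone, and $p>1$ for functions with frequencies in one annulus. We give a short, self-contained proof of both results. We decompose the transpose of the operator by density alone, and bound each density level in $L^2$ by expanding the square. No notion of size, no Bessel inequality for trees and no form of Carleson's theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns singular integrals in $\R^n$ that act along a hyperplane varying from point to point. When the hyperplane is a measurable function of the first $n-1$ coordinates, $L^p$-bounds were obtained by Fl\'orez-Amatriain \cite{FA}. They extend the planar theorems of Bateman \cite{B13} and of Bateman and Thiele \cite{BT} to the framework of Bakas, Di Plinio, Parissis and Roncal \cite{BDPR}. Our purpose is to prove the two main theorems of \cite{FA}, with the same hypotheses and exponents, from textbook facts only.

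\subsection{Definitions and main results}

Let $n=d+1\ge2$. We write $z=(x,y)\in\R^d\times\R$ for points and $\zeta=(\xi,\eta)$ for frequencies. An oriented $d$-dimensional subspace $\sigma$ has a unit normal $v_\sigma$ and an orthogonal projection $\Pi_\sigma$. For $0<\varepsilon<1$ put
\[
\dist(\sigma,\sigma')=\frac{|v_\sigma-v_{\sigma'}|}{\sqrt2},\qquad
\Sigma_{1-\varepsilon}=\Big\{\sigma:\ \frac{|v_\sigma-e_n|}{\sqrt2}<1-\varepsilon\Big\}.
\]
For a multiplier on $\R^d$ let $\|m\|_A=\max_{|\alpha|\le A}\sup_{\xi\ne0}|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|$. Set $\omega(s)=1/\log(e+1/s)$ and $\omega(0)=0$. We consider families $\mathscr M=\{m_\sigma\}$ such that
\begin{equation}\label{e:family}
\|m_\sigma\|_A\le1,\qquad \|m_\sigma-m_{\sigma'}\|_A\le\omega(\dist(\sigma,\sigma'))\qquad\text{for all }\sigma,\sigma'.
\end{equation}
Let $\sigma\colon\R^d\to\Sigma_{1-\varepsilon}$ be measurable, and let $V_z\in\mathrm{SO}(n)$ be any measurable choice of rotations with $V_zv_{\sigma(x)}=e_n$. Define
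\[
T_{\mathscr M,\sigma(\cdot)}f(z)=\int_{\R^n}m_{\sigma(x)}(V_z\Pi_{\sigma(x)}\zeta)\,\widehat f(\zeta)\,e^{2\pi iz\cdot\zeta}\,d\zeta .
\]
Let $P_{\mathrm{cn}}$ be a Fourier multiplier operator whose symbol is homogeneous of degree zero, smooth off the origin and supported in $\{\eta\ge\varepsilon|\zeta|\}$. This includes the cutoff $P_{\mathrm{cn},1-\varepsilon}$ of \cite{FA}. Let $P_0$ have a smooth symbol supported in $\{1<|\zeta|<3\}$.

\begin{theorem}\label{t:cone}
Let $3/2<p<\infty$, and suppose that \eqref{e:family} holds with $A=A(n,p)$ sufficiently large. Then
\[
\|T_{\mathscr M,\sigma(\cdot)}P_{\mathrm{cn}}f\|_{L^p(\R^n)}\lesssim\|f\|_{L^p(\R^n)},\qquad f\in\mathcal S(\R^n).
\]
\end{theorem}

\begin{theorem}\label{t:annulus}
Let $1<p<\infty$, and suppose that \eqref{e:family} holds with $A=A(n,p)$ sufficiently large. Then
\[
\|T_{\mathscr M,\sigma(\cdot)}P_0f\|_{L^p(\R^n)}\lesssim\|f\|_{L^p(\R^n)},\qquad f\in\mathcal S(\R^n).
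\]
\end{theorem}

The constants depend only on $n$, $p$, $\varepsilon$ and the cutoff.

\subsection{On the simplifications and the techniques}

The proof in \cite{FA} sorts tiles by two quantities, the density of a set and the size of a function. It takes a discretization, a tree lemma and an orthogonality estimate for strongly disjoint trees from \cite{BDPR}. The two selections have to be interlocked, and a Calder\'on--Zygmund decomposition for the square function of a tree is needed to turn large size into geometric information. Theorem~\ref{t:cone} then requires two further refinements of the estimates for the trees.

Here size does not appear, and these steps disappear with it. We apply the transpose of the operator to a function with $|g|\le\one_E$ and split the result by density $\delta$. Up to small powers of $\delta$, each level is a sum of functions of magnitude $\delta$, supported on plates $R$ of total measure $|E|/\delta$. The main observation, in \S\ref{s:L2}, is that one such function interacts with the smaller scales of the \emph{whole level} by only $\delta^2|R|$. Summing over $R$ bounds the squared $L^2$-norm of the level by $\delta|E|$. The trees therefore need not be separated from one another. The other estimates for a level follow from H\"older's inequality and the geometry of the plates.

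We also use kernels supported exactly in dyadic cubes, so there are no spatial tails. The geometric lemmas of Sections~\ref{s:overlap} and~\ref{s:sum} are known in substance, and we prove them in full.

\subsection{Earlier literature and related work}\leavevmode

\textbf{One-variable fields.} The single annulus estimate for $p>2$ holds for arbitrary fields, by Lacey and Li \cite{LL06} in the plane and by \cite{BDPR} in general. The range $p<2$ rests on Bateman's overlap estimate \cites{B09,B13}, whose proof we adapt in Section~\ref{s:overlap}. The passage from one annulus to all annuli through localized $L^2$-bounds, and the choice of exceptional sets, are due to Bateman and Thiele \cite{BT}. Lemma~\ref{l:cover} combines their two covering lemmas. The second of these is a form of the Lipschitz--Kakeya estimate of Lacey and Li \cite{LL10}, and the methods go back to \cites{CF,St}. Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ} shortened that covering argument and gave another route from \cite{B13} to \cite{BT}.

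\textbf{Proofs of Carleson's theorem.} Density, the selection of tops and the partition in Lemma~\ref{l:light} come from Fefferman \cite{F} and Lacey and Thiele \cite{LT}. Decay in $L^2$ at each density level is the scheme of \cite{F}, developed in \cites{Lie,ZK}, where it is obtained by arranging tiles into antichains and separated forests. Our distance between hyperplanes is modelled on the distance between phases in \cite{ZK}, and Lemma~\ref{l:trace} is related to Uraltsev's mass embedding \cite{U}. Fragkos and Krause \cite{FK} recently gave a short proof of the Carleson--Hunt theorem that also groups the scales over a point into consecutive blocks and selects tops greedily. Their levels are defined by the function, and they use exceptional sets where we expand a square. We have not seen the argument of \S\ref{s:L2} elsewhere.

\textbf{Lipschitz fields.} For recent work on the conjectures of Stein and Zygmund see \cites{OAI,Long,LZ}, and for a survey see \cite{DP}. None of it is used below.

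\subsection{Structure of the paper}

Section~\ref{s:model} reduces both theorems to a model operator. Section~\ref{s:decomp} contains the decomposition and the single annulus estimate, apart from an overlap bound proved in Section~\ref{s:overlap}. Section~\ref{s:sum} sums the annuli.

We take for granted the Mihlin, Littlewood--Paley, Hardy--Littlewood, John--Nirenberg and Riesz--Thorin theorems; see \cite{G}. We use the Marcinkiewicz theorem in the following form: restricted weak type bounds $B_0,B_1$ at exponents $q_0\ne q_1$ give the strong bound $CB_0^{1-\vartheta}B_1^\vartheta$ at $1/q=(1-\vartheta)/q_0+\vartheta/q_1$, for $0<\vartheta<1$.

\section{Reduction to a model operator}\label{s:model}

Fix a large integer $M$, to be chosen in terms of $n$ and $p$, and put
\[
N=M+2,\qquad \kappa=(d+3)/M\le1/10 .
\]
Implicit constants may depend on $M$ and on the Lebesgue exponents involved.

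\subsection{Removing the rotations}

For $\theta\in\R^d$ let $\sigma_\theta$ be the graph $y=\theta\cdot x$, oriented by $(-\theta,1)$. Then $\dist(\sigma_\theta,\sigma_{\theta'})\le|\theta-\theta'|$. Since $v_\sigma\cdot e_n>\varepsilon$ on $\Sigma_{1-\varepsilon}$, we have $\sigma(x)=\sigma_{u(x)}$ with $u$ measurable and $1+|u|^2\le\varepsilon^{-2}$. The identity $\zeta=(\xi+\eta u,0)+\eta(-u,1)$ gives
\[
V_z\Pi_{\sigma(x)}\zeta=B_z(\xi+\eta u(x)),
\]
where $B_z$ is a $d\times d$ matrix with $\varepsilon|\xi|\le|B_z\xi|\le|\xi|$ for all $\xi$.

Choose a smooth $\chi_0$, compactly supported in the invertible matrices with entries in $(-2,2)$, that equals $1$ on all matrices obeying these bounds. Expand in a Fourier series in $B$:
\[
\chi_0(B)\,m_\sigma(B\xi)=\sum_{\nu\in\Z^{d\times d}}m_{\sigma,\nu}(\xi)\,e^{2\pi i\nu\cdot B/4}.
\]
With $A'=A-d^2-1$, integration by parts in $B$ gives $\|m_{\sigma,\nu}\|_{A'}\lesssim(1+|\nu|)^{-d^2-1}\|m_\sigma\|_A$. By linearity the same holds for differences $m_\sigma-m_{\sigma'}$. Summing in $\nu$, it suffices to prove both theorems for
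\[
Tf(z)=\int m_{u(x)}(\xi+\eta u(x))\,\widehat f(\zeta)\,e^{2\pi iz\cdot\zeta}\,d\zeta,
\]
where $\|m_\theta\|_{A'}\le1$ and $\|m_\theta-m_{\theta'}\|_{A'}\le\omega(|\theta-\theta'|)$. We take $A'=2N+d+1$.

\subsection{Grids, plates and wave packets}

A \emph{dyadic grid} $\cD$ is a family of half-open cubes in $\R^d$ with sidelengths $\ell(I)\in\ell_02^{\Z}$, such that the cubes of each size tile $\R^d$ and any two cubes are nested or disjoint. A \emph{chain} is a set of the form $\{I\in\cD:Q_1\subseteq I\subseteq Q_2\}$. We write $\langle f\rangle_I$ for the average over $I$, $\cM$ for the dyadic maximal operator, and
\[
\|b\|_I=\max_{|\alpha|\le N}\ \ell(I)^{|\alpha|}\sup_I|\partial^\alpha b| .
\]

We identify an affine function $L\colon\R^d\to\R$ with its graph. The \emph{trace} of a function $h$ on $L$ is $h|_L(x)=h(x,L(x))$. The hyperplane attached to $z=(x,y)$ is
\[
L_z(x')=y+u(x)\cdot(x'-x).
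\]
The distance $D_I(L,L')=\sup_I|L-L'|$ increases with $I$. For any $x\in I$,
\begin{equation}\label{e:dist}
\tfrac12\ell(I)|\nabla L-\nabla L'|\le D_I(L,L')\le|L(x)-L'(x)|+\sqrt d\,\ell(I)|\nabla L-\nabla L'| .
\end{equation}

\begin{definition}[Plates]
A plate $R$ is given by a base $I_R\in\cD$, an affine function $L_R$ of slope $\theta_R=\nabla L_R$, and a height $r_R>0$. We associate with it the sets
\[
R=\{z:\ x\in I_R,\ |y-L_R(x)|<r_R\},\qquad
R^\parallel=\{z:\ x\in I_R,\ D_{I_R}(L_z,L_R)<r_R\}\subseteq R .
\]
The plate $5R$ has the same base and affine function, and height $5r_R$.
\end{definition}

Fix a nonzero, nonnegative, even $\varphi\in C_c^\infty(-\frac1{10},\frac1{10})$. Put $\psi=\varphi^{(N)}$ and $\psi_j(y)=2^j\psi(2^jy)$. Then $\widehat\psi(\eta)\ne0$ for $\frac12\le|\eta|\le2$.

\begin{definition}[Model operators]
Let $\cI\subset\cD$ be a finite set of cubes with $\ell(I)\ge2^{-j}$. For $I\in\cI$ and $\theta\in\R^d$ let $K_I^\theta(x,x')$ be smooth, compactly supported in the interior of $I\times I$, and of mean zero in each of $x$ and $x'$. Assume that for $|\alpha|\le2N$
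\begin{equation}\label{e:kernel}
|I|\,\ell(I)^{|\alpha|}|\partial^\alpha K_I^\theta|\le1,\qquad
|I|\,\ell(I)^{|\alpha|}|\partial^\alpha(K_I^\theta-K_I^{\theta'})|\le\omega(|\theta-\theta'|).
\end{equation}
The wave packets are $\phi_{z,I}(x',y')=K_I^{u(x)}(x,x')\,\psi_j(L_z(x')-y')$. The model operator at frequency $2^j$ and its transpose are
\[
S_jf(z)=\sum_{I\in\cI}\int\phi_{z,I}\,f,\qquad U_jg=\sum_{I\in\cI}\int g(z)\,\phi_{z,I}\,dz .
\]
\end{definition}

The following bounds are uniform in $u$, the grid, the sets of cubes and the kernels.

\begin{proposition}\label{p:single}
If $1<p<\infty$ and $M\ge M(n,p)$, then $\|S_jf\|_p\lesssim\|f\|_p$.
\end{proposition}

\begin{proposition}\label{p:vector}
Let $3/2<p<\infty$ and $M\ge M(n,p)$. For finitely many model operators $S_j$ with a common grid and a common $u$,
\[
\Big\|\Big(\sum_j|S_jf_j|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p .
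\]
\end{proposition}

\subsection{Discretization of the operator}

We now deduce the theorems from these propositions. Let $\rho$ be smooth and supported in $[\frac12,2]$, with $\sum_{l\in\Z}\rho(2^ls)=1$ for $s>0$. Write $\tilde f$ for $P_{\mathrm{cn}}f$ or $P_0f$, and define Schwartz functions $f_j$ by
\[
\widehat{f_j}(\zeta)=\frac{\rho(2^{-j}|\eta|)}{\widehat\psi(2^{-j}\eta)}\,\widehat{\tilde f}(\zeta).
\]
Then $T\tilde f=\sum_jT(\psi_j*f_j)$ pointwise, where $*$ is convolution in $y$. For fixed $x$, the $j$-th term has spectrum in $2^{j-1}\le|\eta|\le2^{j+1}$. The Littlewood--Paley inequalities in $y$ and Mihlin's theorem give
\begin{equation}\label{e:LP}
\|T\tilde f\|_p\lesssim\Big\|\Big(\sum_j|T(\psi_j*f_j)|^2\Big)^{1/2}\Big\|_p,\qquad
\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\end{equation}

For Theorem~\ref{t:annulus} we first remove the terms with $2^{j+1}\le\varepsilon/4$. On their spectrum $|\xi+\eta u(x)|\ge\frac12$, so their sum has a compactly supported symbol with $n+1$ uniformly bounded derivatives in $\zeta$. That sum is therefore $O(|f|*(1+|\cdot|)^{-n-1})$, with the convolution now in $\R^n$. Only $O(1)$ terms remain.

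In both theorems we may thus assume that $|\xi+\eta u(x)|\lesssim2^j$ on the spectrum of $f_j$. Let $\Gamma_l^\theta$ be the inverse Fourier transform of $m_\theta(\xi)\rho(2^l|\xi|)/(4\pi^2|\xi|^2)$. For some integer $l_0=l_0(\varepsilon)\ge0$,
\begin{equation}\label{e:kernelform}
T(\psi_j*f_j)(z)=\sum_{l\ge-j-l_0}\int\nabla_x\cdot\nabla_{x'}\big[\Gamma_l^\theta(x-x')\big]\Big|_{\theta=u(x)}\,(\psi_j*f_j)(x',L_z(x'))\,dx' .
\end{equation}
We have $|\partial^\alpha\Gamma_l^\theta(t)|\lesssim2^{l(2-d-|\alpha|)}(1+2^{-l}|t|)^{-A'}$. Use a smooth dyadic partition of unity to write $\Gamma_l^\theta=\sum_{i\ge l_0}2^{-i}\Gamma_{l,i}^\theta$. Here $\Gamma^\theta_{l,i}$ is supported in $|t|\le2^{l+i}$, and also in $|t|\ge2^{l+i-2}$ if $i>l_0$. With $k=l+i\ge-j$, our choice of $A'$ gives
\[
|\partial^\alpha\Gamma_{l,i}^\theta|\lesssim2^{k(2-d-|\alpha|)},\qquad|\alpha|\le2N+2 .
\]
Differences in $\theta$ obey the same bound with the extra factor $\omega(|\theta-\theta'|)$.

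Take $\chi\in C_c^\infty((\frac32,\frac72)^d)$ whose integer translates sum to $1$. For fixed $i$, and $a\in\Z^d$, set
\[
I=2^k(a+[0,5)^d),\qquad K_I^\theta(x,x')=\nabla_x\cdot\nabla_{x'}\big[\chi(2^{-k}x-a)\,\Gamma_{k-i,i}^\theta(x-x')\big].
\]
These kernels have the required support and cancellation, and satisfy \eqref{e:kernel} up to a constant. The cubes fall into $5^d$ dyadic grids according to the class of $2^ka$ in $(\Z/5\Z)^d$, where $2$ is invertible. These grids do not depend on $i$ or $j$.

Consequently, for $x$ in a bounded set, each partial sum of \eqref{e:kernelform} is a constant times $\sum_{i\ge l_0}2^{-i}\sum_{\cD}S_j^{i,\cD}f_j$, with model operators $S_j^{i,\cD}$. By Minkowski's inequality, Fatou's lemma and \eqref{e:LP}, Proposition~\ref{p:single} implies Theorem~\ref{t:annulus}, and Proposition~\ref{p:vector} implies Theorem~\ref{t:cone}.

\section{Decomposition by density and the single annulus estimate}\label{s:decomp}

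Both propositions will follow from the next statement, in which $\delta$ ranges over $1,\frac12,\frac14,\dots$

\begin{proposition}\label{p:decomp}
Let $|E|<\infty$ and $|g|\le\one_E$. There are finite families of plates $\cR_\delta$ and a decomposition $U_jg=\sum_\delta h_\delta$ with the following properties.
\begin{enumerate}
\item[(a)] Each $R\in\cR_\delta$ has $|E\cap R^\parallel|\ge\frac\delta2|R|$, and $h_\delta$ vanishes outside $\bigcup_{R\in\cR_\delta}5R$.
\item[(b)] $\|h_\delta\|_2\lesssim\delta^{1/2-\kappa}|E|^{1/2}$.
\item[(c)] $\|h_\delta\|_q\lesssim\delta^{-\kappa}|E|^{1/q}$ for every integer $q\ge1$.
\item[(d)] If $|F\cap5R|\le s|R|$ for all $R\in\cR_\delta$, then $\|h_\delta\|_{L^2(F)}\lesssim\delta^{-\kappa}s^{1/2-\kappa}|E|^{1/2}$.
\end{enumerate}
\end{proposition}

The statement is invariant under isotropic dilations, so we take $j=0$. By adding zero kernels, we may assume that $\cI$ contains all dyadic subcubes of its members of sidelength at least $1$.

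\subsection{Sorting by density}

Call a plate \emph{admissible} if $I_R\in\cI$ and $r_R\in\{1,2,4,\dots\}$. For such a plate put
\[
\dense_0(R)=\frac{|E\cap R^\parallel|}{r_R^M\,|R|}\le r_R^{-M}.
\]
For $z\in E$ and $x\in I\in\cI$ put
\[
\dense(z,I)=\sup\{\dense_0(R):\ R\text{ admissible},\ I\subseteq I_R,\ D_I(L_z,L_R)<r_R\}.
\]
This is lower semicontinuous in $L_z$, hence measurable in $z$. It is positive unless $|E\cap(I\times\R)|=0$, and it does not increase when $I$ is enlarged. Thus, for fixed $\delta$,
\[
\cI(z)=\{I\in\cI:\ x\in I,\ \delta/2<\dense(z,I)\le\delta\}
\]
is a chain or is empty. Let $E^*$ be the set of $z\in E$ for which it is nonempty, and let $I_z$ be its smallest cube. Define
\[
E_I=\{z\in E:\ I\in\cI(z)\},\qquad W_Ig=\int_{E_I}g(z)\,\phi_{z,I}\,dz,\qquad h_\delta=\sum_IW_Ig .
\]
Then $U_0g=\sum_\delta h_\delta$. We keep $\delta$ fixed until \S\ref{s:conclusion}. Note that the sets $E_I$ depend on $E$ but not on $g$.

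\begin{lemma}[Selection of tops]\label{l:tops}
There are finite families $\cR^r$ of admissible plates of height $r$, for $r^M\le2/\delta$, and a measurable partition of $E^*$ into sets $E_R$, $R\in\cR_\delta:=\bigcup_r\cR^r$, such that:
\begin{enumerate}
\item[(i)] $\dense_0(R)>\delta/2$ for $R\in\cR_\delta$, and $\sum_{R\in\cR^r}|R|\le2|E|/(\delta r^M)$;
\item[(ii)] $D_{I_R}(L_R,L_{R'})>3r$ for distinct $R,R'\in\cR^r$ with $I_R\subseteq I_{R'}$;
\item[(iii)] if $z\in E_R$ and $I\in\cI(z)$, then $I\subseteq I_R$ and $D_I(L_z,L_R)<4r_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r$ and consider the admissible plates of height $r$ with $\dense_0>\delta/2$. There are none unless $r^M\le2/\delta$. Select one, $R'$, with a largest base. Discard every $R$ with $I_R\subseteq I_{R'}$ and $D_{I_R}(L_R,L_{R'})\le3r$, and repeat. The selected plates satisfy (ii), so their sets $R^\parallel$ are pairwise disjoint. This gives (i) and shows that the process stops.

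Let $z\in E^*$ and let $I$ be the largest cube of $\cI(z)$. Some admissible $R$ with $\dense_0(R)>\delta/2$ has $I\subseteq I_R$ and $D_I(L_z,L_R)<r_R$. It was discarded by a selected plate $R'$ of the same height, possibly itself. Then $I\subseteq I_{R'}$ and $D_I(L_z,L_{R'})<4r_{R'}$, and the same holds for the smaller cubes of $\cI(z)$. Assign each $z$ to the first plate with this property in a fixed enumeration of $\cR_\delta$.
\end{proof}

The upper bound on the density enters only through the next lemma. For $L$ affine and $z\in E^*$ put
\[
w_L(z)=(1+D_{I_z}(L_z,L))^{-N}.
\]

\begin{lemma}\label{l:light}
For every affine $L$, every $J\in\cI$ and every measurable $f\ge0$ on $J$,
\[
\int_{\{z\in E^*:\ I_z\subseteq J\}}w_L(z)\,\inf_{I_z}f\ dz\lesssim\delta\int_Jf .
\]
\end{lemma}

\begin{proof}
For $r=1,2,4,\dots$ let $Z_r=\{z\in E^*:I_z\subseteq J,\ D_{I_z}(L_z,L)<r\}$, and suppose it is nonempty. Partition $J$ into the maximal dyadic cubes $Q$ that contain no $I_z$ with $z\in Z_r$. The parent $\widehat Q$ contains some such $I_{z_0}$. Hence the plate $R=(\widehat Q,L,r)$ is admissible, and $\dense_0(R)\le\dense(z_0,I_{z_0})\le\delta$.

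If $z\in Z_r$ and $x\in Q$, then $I_z\supseteq\widehat Q$. So $z\in R^\parallel$ and $\inf_{I_z}f\le\langle f\rangle_Q$. As $|E\cap R^\parallel|\lesssim\delta r^{M+1}|Q|$, summing in $Q$ gives $\int_{Z_r}\inf_{I_z}f\,dz\lesssim\delta r^{M+1}\int_Jf$. Finally, $w_L\lesssim\sum_rr^{-M-2}\one_{Z_r}$ on the domain of integration.
\end{proof}

\subsection{Sums of functions with mean zero}

The next lemma is standard. It rests on the following consequence of the mean value theorem:
\begin{equation}\label{e:osc}
\|\Phi-\langle\Phi\rangle_Q\|_Q\lesssim\frac{\ell(Q)}{\ell(I)}\,\|\Phi\|_I,\qquad Q\subseteq I .
\end{equation}

\begin{lemma}\label{l:mart}
Let $(b_I)$ and $(b_I')$ be finite families of smooth functions, indexed by dyadic cubes $I\subseteq J$, supported in $I$ and of mean zero. Put $[b]^2=\sum_I|I|\,\|b_I\|_I^2$.
\begin{enumerate}
\item[(i)] $\sum_{Q\subseteq I}|\int b_I\overline{b'_Q}|\lesssim[b]\,[b']$, the sum being over both $Q$ and $I$.
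\item[(ii)] There is $f\ge0$ with $\|f\|_2\lesssim[b]$ such that $\|\sum_{I\in\mathcal C}b_I\|_Q\le\inf_Qf$ for every $Q\in\cD$ and every chain $\mathcal C$ of cubes containing $Q$.
\item[(iii)] If $\sum_{I\subseteq Q}|I|\,\|b_I\|_I^2\le\delta^2|Q|$ for all $Q$, then $\|\sum_Ib_I\|_q\lesssim\delta|J|^{1/q}$ for $1\le q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:osc}, $|\int b_I\overline{b'_Q}|\lesssim\frac{\ell(Q)}{\ell(I)}|Q|\,\|b_I\|_I\|b'_Q\|_Q$. The Cauchy--Schwarz inequality for each fixed ratio $\ell(Q)/\ell(I)$ gives (i). In particular $B=\sum_Ib_I$ has $\|B\|_2\lesssim[b]$.

Put $B_Q=\sum_{I\supseteq Q}b_I$. Then $\langle B_Q\rangle_Q=\langle B\rangle_Q$, so \eqref{e:osc} yields
\[
\|B_Q-\langle B\rangle_Q\|_Q\lesssim\sup_{I\supseteq Q}\|b_I\|_I .
\]
A sum over a chain as in (ii) equals $B_{Q_1}-B_{Q_2}$ with $Q\subseteq Q_1\subseteq Q_2$, and $\|\cdot\|_Q\le\|\cdot\|_{Q_i}$. Thus (ii) holds with $f=C(\cM B+\sup_I\|b_I\|_I\one_I)$.

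For (iii), write $B-\langle B\rangle_Q=\sum_{I\subsetneq Q}b_I+(B_Q-\langle B\rangle_Q)$ on $Q$. Both terms have $L^2(Q)$-norm $O(\delta|Q|^{1/2})$. Since $B$ is supported in $J$ and has mean zero, the dyadic John--Nirenberg inequality gives the claim.
\end{proof}

\subsection{Traces on a hyperplane}

Fix a slope $\theta$. For $x\in I\in\cI$ write
\[
t=\ell(I)|u(x)-\theta|,\qquad\tau^\theta(z,I)=t+\omega(|u(x)-\theta|).
\]
Let $s\ge1$ and $u(x)\ne\theta$. Since $\ell(I)\ge1$, at most $C\log(e+s/|u(x)-\theta|)$ cubes $I\ni x$ have $t\le s$. Hence
\begin{equation}\label{e:tau}
\sum_{I\ni x:\ t\le s}\tau^\theta(z,I)\lesssim s,
\end{equation}
and this is trivial if $u(x)=\theta$. It is the only use of the logarithm in \eqref{e:family}.

Define the wave packet with frozen slope by
\[
\phi^\theta_{z,I}(x',y')=\one_{\{t\le1\}}\,K_I^\theta(x,x')\,\psi(y+\theta\cdot(x'-x)-y'),
\]
and put $W_I^\theta g=\int_{E_I}g(z)\phi^\theta_{z,I}\,dz$. On the hyperplane $L_z+c$, the traces of $\phi_{z,I}$ and $\phi_{z,I}^\theta$ are
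\[
K_I^{u(x)}(x,x')\,\psi(-c)\qquad\text{and}\qquad\one_{\{t\le1\}}K_I^\theta(x,x')\,\psi\big((\theta-u(x))\cdot(x'-x)-c\big).
\]
By \eqref{e:kernel}, whether $t\le1$ or $t>1$,
\begin{equation}\label{e:freeze}
\big\|(\phi_{z,I}-\phi_{z,I}^\theta)|_{L_z+c}\big\|_I\lesssim|I|^{-1}\tau^\theta(z,I)\,\one_{\{|c|\le1+\sqrt d\}} .
\end{equation}

The following lemma holds on \emph{every} hyperplane, whether or not it belongs to a top.

\begin{lemma}[Trace lemma]\label{l:trace}
Let $g$ be any measurable function with $|g|\le\one_E$, and let $L$ be affine with slope $\theta$. Write
\[
(W_Ig)|_L=b_I+e_I,\qquad b_I=(W_I^\theta g)|_L .
\]
Then $b_I$ and $e_I$ are supported in $I$, $b_I$ has mean zero, and for all $J\in\cI$:
\begin{enumerate}
\item[(i)] $\sum_{I\subseteq J}|I|\,\|b_I\|_I^2\lesssim\delta^2|J|$;
\item[(ii)] $\sum_{I\subseteq J}|\int e_I\Phi_I|\lesssim\delta\int_Jf$ whenever $\|\Phi_I\|_I\le\inf_If$ for all $I\subseteq J$.
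\end{enumerate}
\end{lemma}

\begin{proof}
The supports are clear, and the cancellation follows from the formula
\[
b_I(x')=\int_{E_I}\one_{\{t\le1\}}\,g(z)\,\psi(y-L(x))\,K_I^\theta(x,x')\,dz .
\]

(i) The norm $\|b_I\|_I$ is attained by some derivative $\partial^\alpha$ at some point $x'_I$. Let $a_I(x)$ be $\|b_I\|_I\,|I|\,\ell(I)^{|\alpha|}\partial_{x'}^\alpha K_I^\theta(x,x_I')$ times a suitable unimodular constant. Then $a_I$ is supported in $I$, has mean zero, satisfies $\|a_I\|_I\le\|b_I\|_I$, and
\[
[b]^2:=\sum_{I\subseteq J}|I|\,\|b_I\|_I^2=\int_{E^*}g(z)\,\psi(y-L(x))\sum_{I\in\cI(z):\ I\subseteq J,\ t\le1}a_I(x)\,dz .
\]
If the integrand is nonzero, the inner sum runs over a chain with smallest cube $I_z$, and $w_L(z)\gtrsim1$ by \eqref{e:dist}. Take $f$ from Lemma~\ref{l:mart}(ii) for the family $(a_I)_{I\subseteq J}$. Lemma~\ref{l:light} gives $[b]^2\lesssim\delta\int_Jf\lesssim\delta|J|^{1/2}[b]$.

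(ii) We claim that
\[
\Big|\int(\phi_{z,I}-\phi_{z,I}^\theta)|_L\,\Phi_I\Big|\lesssim\|\Phi_I\|_I\cdot
\begin{cases}\tau^\theta(z,I),&t\le1,\\ t^{-N},&t>1.\end{cases}
\]
The first case follows from the supremum bound contained in \eqref{e:freeze}. In the second case $\phi^\theta_{z,I}=0$. With $v=u(x)-\theta$ we have $\psi(L_z-L)=(|v|^{-2}v\cdot\nabla)^N[\varphi(L_z-L)]$, and we integrate by parts $N$ times.

By \eqref{e:freeze} and \eqref{e:dist}, the integral vanishes unless $D_I(L_z,L)\lesssim1+t$. Fix $z$ and sum over $I\in\cI(z)$ with $I\subseteq J$, using $D_{I_z}\le D_I$ and $\|\Phi_I\|_I\le\inf_{I_z}f$. Terms with $t\le1$ occur only if $w_L(z)\gtrsim1$, and are summed by \eqref{e:tau}. Terms with $t>1$ have $t\gtrsim1+D_{I_z}(L_z,L)$, and are summed as a geometric series. The total is $O(w_L(z)\inf_{I_z}f)$. Now integrate in $z$ and apply Lemma~\ref{l:light}.
\end{proof}

\subsection{The $L^2$-estimate for one level}\label{s:L2}

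\begin{proof}[Proof of Proposition~\ref{p:decomp}(b)]
Each $W_Ig$ is supported in $I\times\R$, so
\[
\|h_\delta\|_2^2=\operatorname{Re}\sum_I\langle W_Ig,H_I\rangle,\qquad H_I=W_Ig+2\sum_{Q\subsetneq I}W_Qg .
\]
Put $g_R=g\one_{E_R}$. We split
\[
W_Ig=\sum_{R\in\cR_\delta}(W_I-W_I^{\theta_R})g_R+\sum_{R\in\cR_\delta}W_I^{\theta_R}g_R .
\]

\emph{The error from freezing the slopes.} For every affine $L$ and smooth $\Phi$,
\begin{equation}\label{e:weak}
\Big|\int H_I|_L\,\Phi\Big|\lesssim\delta\,|I|\,\|\Phi\|_I .
\end{equation}
To see this, write $(W_Qg)|_L=b_Q+e_Q$. Lemma~\ref{l:trace}(i) gives $\|b_Q\|_Q\lesssim\delta$. By \eqref{e:osc}, $|\int b_Q\Phi|\lesssim\delta|Q|\frac{\ell(Q)}{\ell(I)}\|\Phi\|_I$, which sums over $Q\subseteq I$ to the stated bound. The terms $e_Q$ are covered by Lemma~\ref{l:trace}(ii) with the constant function $f=\|\Phi\|_I$.

Apply \eqref{e:weak} on the hyperplanes $L_z+c$ and integrate in $c$. By \eqref{e:freeze},
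\[
|\langle\phi_{z,I}-\phi_{z,I}^{\theta_R},H_I\rangle|\lesssim\delta\,\tau^{\theta_R}(z,I).
\]
For $z\in E_R$ and $I\in\cI(z)$, Lemma~\ref{l:tops}(iii) and \eqref{e:dist} give $t\le8r_R$. Therefore \eqref{e:tau} yields
\begin{equation}\label{e:tauR}
\sum_{I\in\cI(z)}\tau^{\theta_R}(z,I)\lesssim r_R,\qquad z\in E_R .
\end{equation}
The errors thus contribute at most a constant times $\sum_R\delta r_R|E_R|\lesssim\delta^{1-1/M}|E|$.

\emph{The frozen part.} Fix $R$ and a hyperplane $L=L_R+c$. Let $b_Q+e_Q=(W_Qg)|_L$ as above, and let $b_I^R=(W_I^{\theta_R}g_R)|_L$. By Lemma~\ref{l:tops}(iii), $b_I^R=0$ unless $I\subseteq I_R$ and $|c|<5r_R$. Interchanging the sums gives
\[
\sum_I\int b_I^R\,\overline{H_I|_L}=\sum_{Q\subseteq I_R}\int\Phi_Q\,\overline{(b_Q+e_Q)},\qquad
\Phi_Q=b_Q^R+2\sum_{I\supsetneq Q}b_I^R .
\]
Apply Lemma~\ref{l:trace}(i) on $I_R$ to both $g$ and $g_R$. It gives $[b],[b^R]\lesssim\delta|I_R|^{1/2}$. By Lemma~\ref{l:mart}(i), the terms with $b_Q$ contribute $O(\delta^2|I_R|)$. By Lemma~\ref{l:mart}(ii), $\|\Phi_Q\|_Q\le\inf_Qf$ for some $f$ with $\|f\|_2\lesssim\delta|I_R|^{1/2}$. Hence, by Lemma~\ref{l:trace}(ii), the terms with $e_Q$ contribute $O(\delta\int_{I_R}f)=O(\delta^2|I_R|)$.

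Integrating in $c$ and using Lemma~\ref{l:tops}(i), we obtain
\[
\sum_{R\in\cR_\delta}\Big|\sum_I\langle W_I^{\theta_R}g_R,H_I\rangle\Big|\lesssim\delta^2\sum_{R\in\cR_\delta}|R|\lesssim\delta|E| .
\]
Altogether $\|h_\delta\|_2^2\lesssim\delta^{1-1/M}|E|$, which implies (b).
\end{proof}

\subsection{Single trees and the overlap of the tops}

Write $h_\delta=\sum_{R\in\cR_\delta}h_R$, where $h_R=\sum_IW_Ig_R$.

\begin{lemma}[Tree lemma]\label{l:tree}
The function $h_R$ vanishes outside $5R$, and $\|h_R\|_q\lesssim\delta r_R^{M+3}|R|^{1/q}$ for $1\le q<\infty$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{l:tops}(iii). It remains to bound the $L^q$-norm of each trace $h_R|_{L_R+c}=\sum_I(b_I+e_I)$ by $C\delta r_R^{M+3}|I_R|^{1/q}$. Here $b_I$ and $e_I$ are formed from $g_R$. Lemmas~\ref{l:trace}(i) and~\ref{l:mart}(iii) handle $\sum_Ib_I$.

On $E_R$ we have $w_{L_R}\gtrsim r_R^{-N}$. For $f\ge0$, \eqref{e:freeze}, \eqref{e:tauR} and Lemma~\ref{l:light} therefore give
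\[
\int f\sum_I|e_I|\lesssim\int_{E_R}\sum_{I\in\cI(z)}\tau^{\theta_R}(z,I)\langle f\rangle_I\,dz
\lesssim r_R\int_{E_R}\inf_{I_z}\cM f\,dz\lesssim\delta r_R^{M+3}\int_{I_R}\cM f .
\]
The last integral is $O(|I_R|^{1/q}\|f\|_{q'})$, and duality completes the proof.
\end{proof}

We need one geometric fact, whose proof is deferred to Section~\ref{s:overlap}.

\begin{proposition}\label{p:overlap}
For every height $r$ and integer $k\ge1$,
\[
\int\Big(\sum_{R\in\cR^r}\one_{5R}\Big)^k\lesssim_k(\delta r^{M-d})^{1-k}\sum_{R\in\cR^r}|R| .
\]
\end{proposition}

\subsection{Proof of the estimates for the model operator}\label{s:conclusion}

\begin{proof}[Proof of Proposition~\ref{p:decomp}]
Part (a) is contained in Lemmas~\ref{l:tops} and~\ref{l:tree}, and (b) was proved above.

For (c), fix $r$ and let $R$ range over $\cR^r$. Use H\"older's inequality in the sum and the Cauchy--Schwarz inequality in the integral. By Proposition~\ref{p:overlap} and Lemmas~\ref{l:tree} and~\ref{l:tops}(i),
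\begin{align*}
\int\Big|\sum_Rh_R\Big|^q&\le\Big(\int\Big(\sum_R\one_{5R}\Big)^{2q-1}\Big)^{1/2}\Big(\sum_R\|h_R\|_{2q}^{2q}\Big)^{1/2}\\
&\lesssim(\delta r^{M-d})^{1-q}(\delta r^{M+3})^q\sum_R|R|\lesssim r^{(d+3)q}|E| .
\end{align*}
Take $q$-th roots and sum over $r\le(2/\delta)^{1/M}$.

For (d) we may assume $s\le5$. By H\"older's inequality and Lemma~\ref{l:tree},
\[
\|h_\delta\|_{L^1(F)}\le\sum_{R\in\cR_\delta}(s|R|)^{1-1/M}\|h_R\|_M\lesssim s^{1-1/M}\sum_r\delta r^{M+3}\sum_{R\in\cR^r}|R|\lesssim\delta^{-\kappa}s^{1-1/M}|E| .
\]
Together with (c) for $q=M$, this gives
\[
\|h_\delta\|_{L^2(F)}^2\le\|h_\delta\|_{L^1(F)}^{\frac{M-2}{M-1}}\|h_\delta\|_M^{\frac M{M-1}}\lesssim\delta^{-2\kappa}s^{1-2/M}|E| .
\]
As $1/M\le\kappa$, part (d) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:single}]
Let $q$ range over a compact neighbourhood of $p'$ in $(1,\infty)$. By (b), (c) and H\"older's inequality, $\|h_\delta\|_q\lesssim\delta^{\vartheta/2-\kappa}|E|^{1/q}$ for some $\vartheta>0$ depending only on $p$. For large $M$ this is summable in $\delta$, so $\|U_jg\|_q\lesssim|E|^{1/q}$. By the Marcinkiewicz theorem $U_j$ is bounded on $L^{p'}$, and so $S_j$ is bounded on $L^p$.
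\end{proof}

\section{The overlap estimate for the tops}\label{s:overlap}

Following Bateman \cite{B09}, we use that $u$ depends only on $x$ to dominate the number of plates through a point by a function on $\R^d$.

\begin{proof}[Proof of Proposition~\ref{p:overlap}]
A \emph{tile} is a pair $(I,\Theta)$, where $I\in\cI$ and $\Theta=(4d\,\ell(I))^{-1}(a+[0,1)^d)$ with $a\in\Z^d$. Write $(I,\Theta)\le(I',\Theta')$ if $I\subseteq I'$ and $\Theta'\subseteq\Theta$. Put $\mu=c_d\delta r^{M-d}$ with $c_d$ small. Call a tile \emph{popular} if $|I\cap u^{-1}(\Theta)|\ge\mu|I|$. There are finitely many popular tiles.

\emph{Each plate has a popular tile.} Let $R\in\cR^r$, and consider the slopes of the affine functions $L$ with $D_{I_R}(L,L_R)<r$. By \eqref{e:dist}, this set of slopes meets $O(r^d)$ of the cubes $\Theta$ associated with $I_R$. It contains $u(x)$ for a set of $x\in I_R$ of measure at least $|R^\parallel|/(2r)\ge\frac12\delta r^M|I_R|$. So it meets a cube $\Theta_R$ for which $(I_R,\Theta_R)$ is popular. In view of the sidelength of $\Theta_R$,
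\begin{equation}\label{e:near}
\text{every $\theta\in\Theta_R$ is the slope of some $L$ with }D_{I_R}(L,L_R)\le r+\tfrac14\le\tfrac54r .
\end{equation}

\emph{Counting maximal tiles.} Fix $J\in\cI$. Let $n_J=\sum\one_I$, the sum being over the maximal elements among the popular tiles with $I\subseteq J$. Their sets $I\cap u^{-1}(\Theta)$ are pairwise disjoint, because two tiles whose sets meet are comparable. Hence $\int n_Jf\le\mu^{-1}\int_J\cM f$ for $f\ge0$. By duality,
\begin{equation}\label{e:nJ}
\|n_J\|_q\lesssim\mu^{-1}|J|^{1/q},\qquad1\le q<\infty .
\end{equation}

\emph{Counting plates.} Fix $z$, one of these maximal tiles $(I,\Theta)$, and $\theta\in\Theta$. Consider the plates $R\in\cR^r$ with $z\in5R$ and $(I_R,\Theta_R)\le(I,\Theta)$. By \eqref{e:near}, each $L_R$ is within $\frac54r$ of a function $\theta\cdot x'+c_R$ on $I_R$. The bases all contain $x$, so they are nested. Lemma~\ref{l:tops}(ii) then shows that the numbers $c_R$ are $r/2$-separated. They all lie within $7r$ of $y-\theta\cdot x$, so there are $O(1)$ such plates. Therefore
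\[
\sum_{R\in\cR^r:\ I_R\subseteq J}\one_{5R}(z)\lesssim n_J(x).
\]

Now expand the $k$-th power, and in each product single out a plate with a largest base. By \eqref{e:nJ},
\[
\int\Big(\sum_R\one_{5R}\Big)^k\le k\sum_R\int_{5R}\Big(\sum_{R':\ I_{R'}\subseteq I_R}\one_{5R'}\Big)^{k-1}\lesssim\sum_Rr\int_{I_R}n_{I_R}^{k-1}\lesssim\mu^{1-k}\sum_R|R| .\qedhere
\]
\end{proof}

\section{Removing the single annulus restriction}\label{s:sum}

It remains to prove Proposition~\ref{p:vector}. As in \cite{BT}, we deduce it from localized $L^2$-bounds that are uniform in $j$.

\begin{lemma}\label{l:local}
Let $0<\gamma<1/6$ and $M\ge M(n,\gamma)$, and let $F,G\subset\R^n$ have finite positive measure.
\begin{enumerate}
\item[(i)] If $|F|\le|G|$, there is $G'\subseteq G$ with $|G'|\ge|G|/2$ and $\sup_j\|\one_FU_j\one_{G'}\|_{2\to2}\lesssim(|F|/|G|)^{1/6-\gamma}$.
\item[(ii)] If $|G|\le|F|$, there is $F'\subseteq F$ with $|F'|\ge|F|/2$ and $\sup_j\|\one_{F'}U_j\one_G\|_{2\to2}\lesssim(|G|/|F|)^{1/2-\gamma}$.
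\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:vector}]
Choose $\gamma$ with $\gamma<1/p<2/3-\gamma$. Let $C_*$ be the best constant in
\[
\Big|\sum_j\int f_j\,U_jg_j\Big|\le C_*|F|^{1/p}|G|^{1/p'},\qquad\sum_j|f_j|^2\le\one_F,\quad\sum_j|g_j|^2\le\one_G .
\]
It is finite, since there are finitely many $j$ and finitely many cubes.

If $|F|\le|G|$, split each $g_j$ according to $G'$. By the Cauchy--Schwarz inequality and (i), the part on $G'$ contributes at most
\[
C|F|^{2/3-\gamma}|G|^{1/3+\gamma}\le C|F|^{1/p}|G|^{1/p'}.
\]
The rest contributes at most $2^{-1/p'}C_*|F|^{1/p}|G|^{1/p'}$. If $|G|\le|F|$, split each $f_j$ according to $F'$ instead, and use $|F|^\gamma|G|^{1-\gamma}\le|F|^{1/p}|G|^{1/p'}$. We obtain $C_*\le C+\max(2^{-1/p},2^{-1/p'})C_*$, so $C_*\lesssim1$.

This is a restricted weak type bound for $(f_j)\mapsto(S_jf_j)$, and it holds in an open interval of exponents around $p$. Apply the Marcinkiewicz theorem to $f\mapsto(\sum_j|S_j(fa_j)|^2)^{1/2}$, where the $a_j$ are arbitrary functions with $\sum_j|a_j|^2\le1$. This gives the strong bound.
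\end{proof}

In Lemma~\ref{l:local} it suffices to test on functions with $|g|\le\one_E$. Indeed, suppose the localized operator maps every such $g$ to a function of $L^2$-norm $O(\beta|E|^{1/2})$. By Proposition~\ref{p:single} it is bounded on $L^{4/3}$ and $L^4$. For $0<\vartheta<1$, the Marcinkiewicz theorem bounds it by $O(\beta^{1-\vartheta})$ at the two exponents $1/q=1/2\pm\vartheta/4$. By the Riesz--Thorin theorem, its norm on $L^2$ is $O(\beta^{1-\vartheta})$.

\subsection{A covering lemma}

The exceptional sets must serve all $j$ at once, so we now allow plates of all heights and with arbitrary bases in $\cD$.

\begin{lemma}\label{l:cover}
Let $\mathcal P$ be a family of plates, $\lambda>0$ and $0<\mu\le1$.
\begin{enumerate}
\item[(i)] If $|G\cap R^\parallel|\ge\lambda|R|$ for all $R\in\mathcal P$, then $|\bigcup_{\mathcal P}5R|\lesssim_k\lambda^{-k/(k-1)}|G|$ for every integer $k\ge2$.
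\item[(ii)] If $|R^\parallel|\ge\mu|R|$ and $|F\cap R|\ge\lambda|R|$ for all $R\in\mathcal P$, then $|\bigcup_{\mathcal P}5R|\lesssim\mu^{-1}\lambda^{-2}|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many bases, and plates are relatively open in $I_R\times\R$. So the union is that of a countable subfamily, and we may assume that $\mathcal P$ is finite.

\emph{Selection.} List the plates in order of nonincreasing $\ell(I_R)$, and write $R'\prec R$ if $R'$ comes earlier. Let $\cM_y$ be the Hardy--Littlewood maximal operator in $y$. Put $C_1=1+4\sqrt d$ and $c_1=1/(4C_1+20)$. Going through the list, keep $R$ if there is a point $z_R=(x_R,y_R)\in5R$ with
\[
\cM_y\Big(\sum_{R'\prec R,\ R'\text{ kept}}\one_{R'}\Big)(z_R)\le c_1 .
\]
Let $\cG$ be the family of kept plates and $\Sigma=\sum_{\cG}|R|$. The weak $(1,1)$ inequality gives $|\bigcup_{\mathcal P}5R|\lesssim\Sigma$. We will prove
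\begin{equation}\label{e:moments}
\int\Big(\sum_{\cG}\one_{R^\parallel}\Big)^k\lesssim_k\Sigma,\qquad\text{and in case (ii)}\qquad\int\Big(\sum_{\cG}\one_R\Big)^2\lesssim\mu^{-1}\Sigma .
\end{equation}
H\"older's inequality then gives $\lambda\Sigma\lesssim|G|^{1-1/k}\Sigma^{1/k}$ in case (i), and $\lambda\Sigma\lesssim(|F|\Sigma/\mu)^{1/2}$ in case (ii). These are the required bounds.

From now on all plates belong to $\cG$. The selection has the following consequence for any $R$ and any $s\ge r_R$:
\begin{equation}\label{e:key}
\sum\big\{r_{R'}:\ R'\prec R,\ I_{R'}\supseteq I_R,\ D_{I_R}(L_R,L_{R'})\le C_1(s+r_{R'})\big\}\le s .
\end{equation}
Indeed, the vertical section of such an $R'$ over $x_R$ has length $2r_{R'}$ and lies within $(C_1+5)(s+r_{R'})$ of $y_R$. If $r_{R'}>s$, this section alone makes the maximal function at $z_R$ at least $2c_1$, which is impossible. So all the sections lie within $2(C_1+5)s$ of $y_R$, and their total length is at most $4(C_1+5)sc_1=s$.

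\emph{The first bound in \eqref{e:moments}.} If $R'\prec R$ and $R^\parallel$ meets $(R')^\parallel$, then $D_{I_R}(L_R,L_{R'})\le r_R+r_{R'}$. By \eqref{e:key}, the heights of these $R'$, together with that of $R$, sum to at most $2r_R$. For $R_1\preceq\dots\preceq R_k$ we have
\[
|R_1^\parallel\cap\dots\cap R_k^\parallel|\le2r_{R_1}|I_{R_k}|,
\]
and the intersection is empty unless consecutive sets meet. Summing successively over $R_1,\dots,R_{k-1}$ gives at most $2^{k-1}|R_k|$, as required.

\emph{The second bound: parallel pairs.} We must sum $|R_0\cap R|$ over intersecting pairs $R_0\prec R$. Call the pair parallel if $\ell(I_R)|\theta_R-\theta_{R_0}|\le4(r_R+r_{R_0})$. In that case \eqref{e:dist} gives $D_{I_R}(L_R,L_{R_0})\le C_1(r_R+r_{R_0})$. Since $|R_0\cap R|\le2r_{R_0}|I_R|$, the sum over $R_0$ is at most $|R|$ by \eqref{e:key}.

\emph{The second bound: transversal pairs.} Fix $R_0$. For $a\in2^{\Z}$ let $\cG_a$ consist of the plates $R\succ R_0$ that meet $R_0$, are not parallel to it, and satisfy $a/2<|\theta_R-\theta_{R_0}|\le a$. Put
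\[
X_a=\{x\in I_{R_0}:\ a/4<|u(x)-\theta_{R_0}|<2a\},\qquad Y_a=\bigcup_{R\in\cG_a}I_R .
\]
If $R\in\cG_a$ and $z\in R^\parallel$, then $|u(x)-\theta_R|\le2r_R/\ell(I_R)<\frac12|\theta_R-\theta_{R_0}|$, so $x\in X_a$. Thus $|X_a\cap I_R|\ge\mu|I_R|$. Summing over the maximal bases gives $|Y_a|\le|X_a|/\mu$, and hence $\sum_a|Y_a|\le3|I_{R_0}|/\mu$. It therefore suffices to show that
\begin{equation}\label{e:class}
\sum_{R\in\cG_a}|R_0\cap R|\lesssim r_{R_0}|Y_a| .
\end{equation}

Partition each maximal base of $\cG_a$ into its maximal dyadic subcubes $Q$ containing no base of $\cG_a$. Fix one such $Q$, with parent $\widehat Q$. Let $R_*$ be the last plate of $\cG_a$ whose base lies in $\widehat Q$, and put $s=a\ell(\widehat Q)$. As $R_*$ is not parallel to $R_0$, we have $s\ge r_{R_*}+r_{R_0}$.

Suppose $R\in\cG_a$ and $R\cap R_0$ has a point over $Q$. Then $I_R\supseteq\widehat Q$, so $R\preceq R_*$. By \eqref{e:dist},
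\[
D_{\widehat Q}(L_R,L_{R_0})\le r_R+r_{R_0}+\sqrt d\,s .
\]
The same inequality holds for $R_*$, which meets $R_0$ over $\widehat Q$. Hence $D_{I_{R_*}}(L_{R_*},L_R)\le C_1(s+r_R)$, and by \eqref{e:key} the heights of all these $R$ sum to at most $2s$.

On each hyperplane $L_{R_0}+c$, the points of $R$ project into a slab of width $4r_R/a$. Therefore $|R_0\cap R\cap(Q\times\R)|\lesssim r_{R_0}|Q|\,r_R/s$. Summing in $R$ and then in $Q$ proves \eqref{e:class}.
\end{proof}

\subsection{The case $p<2$}

\begin{proof}[Proof of Lemma~\ref{l:local}(i)]
Put $\lambda=C(|F|/|G|)^{1/2}$. Let $\Omega$ be the union of all plates $P$ such that, for some $\delta\in\{1,\frac12,\dots\}$,
\[
|P^\parallel|\ge\tfrac{\delta}{10}|P|\qquad\text{and}\qquad|F\cap P|\ge\lambda\delta^{-1/2-\kappa}|P| .
\]
By Lemma~\ref{l:cover}(ii), $|\Omega|\lesssim\sum_\delta\delta^{2\kappa}\lambda^{-2}|F|$. So $G'=G\setminus\Omega$ has $|G'|\ge|G|/2$ if $C$ is large.

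Let $|g|\le\one_E$ with $E\subseteq G'$, and apply Proposition~\ref{p:decomp}. For $R\in\cR_\delta$, part (a) shows that $P=5R$ satisfies the first inequality above and meets $E$. Since $E$ is disjoint from $\Omega$, the second inequality fails. So (d) applies with $s=5\lambda\delta^{-1/2-\kappa}$. Using (b) for small $\delta$ and (d) for large $\delta$,
\[
\frac{\|U_jg\|_{L^2(F)}}{|E|^{1/2}}\lesssim\sum_{\delta\le\lambda^{2/3}}\delta^{1/2-\kappa}+\sum_{\delta>\lambda^{2/3}}\lambda^{1/2-\kappa}\delta^{-1/4-\kappa}\lesssim\lambda^{1/3-2\kappa}\lesssim\Big(\frac{|F|}{|G|}\Big)^{1/6-\kappa}.
\]
Choose $M$ so large that $\kappa<\gamma$, and use the interpolation described above with $\vartheta$ small.
\end{proof}

\subsection{The case $p>2$}

\begin{proof}[Proof of Lemma~\ref{l:local}(ii)]
Put $\lambda=C(|G|/|F|)^{1-1/M}$. Let $\Omega$ be the union of the sets $5R$ over all plates with $|G\cap R^\parallel|\ge\lambda|R|$. By Lemma~\ref{l:cover}(i) with $k=M$, the set $F'=F\setminus\Omega$ has $|F'|\ge|F|/2$ if $C$ is large.

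Let $|g|\le\one_E$ with $E\subseteq G$. By Proposition~\ref{p:decomp}(a), $h_\delta$ vanishes on $F'$ when $\delta\ge2\lambda$. Hence, by (b),
\[
\frac{\|U_jg\|_{L^2(F')}}{|E|^{1/2}}\lesssim\sum_{\delta<2\lambda}\delta^{1/2-\kappa}\lesssim\Big(\frac{|G|}{|F|}\Big)^{1/2-2\kappa}.
\]
Choose $M$ so large that $2\kappa<\gamma$, and interpolate as before. This completes the proof of Lemma~\ref{l:local}, and with it the proof of Theorem~\ref{t:cone}.
\end{proof}

\end{document}
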